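# Sharp smoothness conditions for error expansions of stochastic finite difference schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyöngy proved that finite difference approximations of degenerate linear SPDEs have an expansion in the mesh size $h$, with remainder $O(h^{k+1})$ in the maximum norm, if the coefficients and data have $m>2k+3+d/2$ derivatives. For central schemes and odd $k$ he needs $m>2k+2+d/2$. We replace these conditions by $m>2(k+1)+d/2$ and $m>\frac32(k+1)+d/2$, and show that the new conditions are necessary. We also find the threshold when the derivatives of the data are in addition $p$-integrable. Gradient noise is allowed throughout, and the supremum over $h$ is taken inside the expectation.

## 1. Setting and results

### 1.1 The schemes

Let $W=(W^1,W^2,\dots)$ be independent Wiener martingales on a filtered probability space satisfying the usual conditions. Let $\Lambda=-\Lambda$ be a finite subset of $\mathbb R^d\setminus\{0\}$. Put $T_zv=v(\cdot+z)$, let $\partial_\lambda$ be the derivative along $\lambda$, and set
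$$\delta_\lambda=\frac{T_{h\lambda}-T_{-h\lambda}}{2h},\qquad \nabla_\lambda=\frac{T_{h\lambda}-1}{h}\qquad(0<h\le1).$$
For $h=0$ both operators mean $\partial_\lambda$. On $[0,T]\times\mathbb R^d$ we consider
$$du^h=(L^hu^h+f)\,dt+(B^hu^h+g)\cdot dW,\qquad u^h_0=\psi,\tag{1}$$
$$L^h=a^{\lambda\mu}\delta_\lambda\delta_\mu+\beta^\lambda\delta_\lambda+\pi^\lambda\nabla_\lambda+c,\qquad B^h=b^\lambda\delta_\lambda+\nu .$$
Repeated indices are summed. The functions $b^\lambda,\nu,g$ are $\ell_2$-valued, and the dot is the scalar product. These are the schemes of [1] in different notation, and $u=u^0$ solves the SPDE being approximated.

Let $m>2$ be real and $2\le p<\infty$. Write $|\cdot|_{l,p}$ for the norm of the Bessel potential space $H^l_p$, write $|\cdot|_p$ for the $L_p$ norm, and put $H^l=H^l_2$.

**Assumption A.** The coefficients are predictable. Uniformly in $(\omega,t)$, the functions $a,\beta,\pi,c$ are bounded by $K$ in the Hölder space $C_b^m$, and $b,\nu$ are bounded by $K$ in $C_b^{m+1}$. The matrix $a$ is symmetric, $\pi^\lambda\ge0$, and
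$$\hat a^{\lambda\mu}:=a^{\lambda\mu}-\tfrac12b^\lambda\cdot b^\mu$$
is positive semidefinite. The datum $\psi$ is $\mathcal F_0$-measurable, $f,g$ are predictable, and almost surely
$$\mathcal N^2:=\sum_{p'\in\{2,p\}}\Big(|\psi|_{m,p'}^2+\int_0^T\big(|f|^2_{m,p'}+|g|^2_{m+1,p'}\big)dt\Big)<\infty .$$

For $p=2$ and integer $m$ these are the assumptions of [1]. For $h>0$, (1) is a linear SDE in $L_2$ with bounded operators. For $h=0$ it has a unique $H^1$-valued solution, and uniqueness holds up to any stopping time [1, Theorem 2.1].

Call the scheme *central* if $\pi=0$. Call it *monotone* if $b=0$, $\beta=0$ and $a$ is diagonal. Put $r=2$ for central schemes and $r=1$ otherwise, and set
$$\kappa=\frac{r+1}{r}\in\{\tfrac32,2\},\qquad \vartheta=\frac d2-\frac dp .$$

### 1.2 Previous results

To my knowledge, the best previous conditions for an expansion with remainder $O(h^{k+1})$ in the maximum norm, for degenerate equations and general $k$, are the following.

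| Source | Class | Condition | Central, $k$ odd |
|---|---|---|---|
| Gyöngy [1, Thm 2.2] | all schemes (1), $H^m$ data | $m>2k+3+d/2$ | $m>2k+2+d/2$ |
| Gerencsér–Gyöngy [2] | monotone divergence form, no gradient noise, $H^m_p$ data | $m>2k+3+d/p$ | |
| Gyöngy–Krylov [4] | deterministic monotone, bounded derivatives | $m\ge2k+3$ | $m\ge 2k+2$ |

The later paper [3] uses the spatial estimates of [1], and the time-discrete result of Hall [5] needs more smoothness. The almost sure rate in [1, 2] is $h^{k+1-\varepsilon}$, along sequences of mesh sizes that lie in some $\ell_q$.

### 1.3 New results

**Theorem 1.** Let $l\ge0$ and $\alpha>0$ be real, and let Assumption A hold with
$$m>l+\max\{\kappa\alpha,\ \alpha+\vartheta\}.\tag{2}$$
Then $u^h$ has a version that is continuous in $h\in[0,1]$ with values in $C([0,T];H^l_p)$. There are continuous adapted $H^l_p$-valued processes $u^{(j)}$, independent of $h$ and with $u^{(0)}=u$, such that
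$$u^h=\sum_{0\le j<\alpha/r}h^{rj}u^{(j)}+h^\alpha R^h,\qquad \mathbb E\sup_{0<h\le1}\sup_{t\le T}|R^h_t|_{l,p}^Q\le C\,\mathbb E\mathcal N^Q\tag{3}$$
for every $Q>0$. The constant depends only on $d,\Lambda,T,K,m,p,l,\alpha,Q$. For monotone schemes, (2) can be replaced by $m>l+\kappa\alpha$.

**Corollary 2.** Let $k\ge0$ be an integer and let Assumption A hold with
$$m>\max\Big\{\kappa(k+1)+\frac dp,\ \ k+1+\frac d2\Big\}.\tag{4}$$
For monotone schemes the second entry may be omitted.

(a) Estimate (3) holds with $\alpha=k+1$ in the maximum norm. If $\Lambda$ generates a discrete group $\mathbb G$, it also holds in the norm $(\sum_{x\in h\mathbb G}h^d|R^h_t(x)|^p)^{1/p}$.

(b) Let finitely many numbers $c_i$, $i\ge0$, satisfy $\sum c_i=1$ and $\sum_ic_i2^{-irj}=0$ for $0<rj\le k$. There is a finite random variable $\xi$, with $\mathbb E\xi^Q\le C\mathbb E\mathcal N^Q$ for all $Q>0$, such that almost surely
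$$\sup_{t,x}\Big|\sum_ic_iu_t^{h/2^i}(x)-u_t(x)\Big|\le\xi h^{k+1}\qquad\text{for all }h\in(0,1].$$

Optimality is shown by two schemes for the transport equation, with $T=1$:
$$\text{(U)}\quad \partial_tu^h=\sum_{i=1}^d\nabla_{\mathbf e_i}u^h,\qquad\qquad \text{(C)}\quad\partial_tu^h=\sum_{i=1}^d\delta_{\mathbf e_i}u^h .$$

**Theorem 3.** Let $m>d/p$ and $\alpha>0$, and consider (U) or (C). Suppose that for every $\psi\in H^m_2\cap H^m_p$ the number $u^h_1(0)$ equals a polynomial in $h$ plus $O(h^\alpha)$ as $h\to0$. Then:

(i) $m\ge\kappa\alpha+d/p$, and the inequality is strict if $p=2$ and $\alpha/r$ is an integer;

(ii) for (C), also $m\ge\alpha+d/2$.

In the setting of [1], the exact conditions are therefore
$$m>2(k+1)+\frac d2\quad\text{(all schemes)},\qquad m>\frac32(k+1)+\frac d2\quad\text{(central schemes, $k$ odd)}.$$
For example, [1] needs $m=10$ for fourth order accuracy of a central scheme in the plane. Here every $m>7$ works and $m=7$ does not.

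For $p>2$ the threshold (4) is also optimal for both classes, although I do not decide the case of equality. For compactly supported data with $m$ bounded derivatives ($m+1$ for $g$), one may lower $m$ slightly and take $p$ large. The condition becomes $m>\kappa(k+1)$, which is independent of the dimension, as soon as $k+1\ge rd/2$.

The dimension-free conditions of [2] were obtained by excluding gradient noise. Theorem 3(ii) shows that for the full class (1) the dimension cannot be removed when $k$ is small. The schemes and data spaces in [2, 4] differ somewhat from ours, so those theorems are not literally special cases of Theorem 1.

(The almost sure statement [1, Theorem 2.5] is printed in the arXiv version with smaller values of $m$ than those in the table. Its proof uses the conditions in the table, and Theorem 3 rules out the printed ones.)

### 1.4 Method

We regularise the problem at dyadic frequencies $N$ and telescope, as in Nash–Moser arguments. Two estimates control the increments.

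1. Differentiation in $s=h^r$ costs only $N^{r+1}$. The worst term is absorbed by the Itô correction and the degenerate dissipation. Differentiation in the mesh size was used in [4], at a cost of three derivatives for each $\partial_h$.
2. Up to frequency $M\le1/h$, the scheme is stable in a norm of Wiener amalgam type, which is $L_2$ on the scale $\max\{M^{-1},h^2M^2\}$ and $L_p$ on larger scales.

For deterministic schemes with constant coefficients, the exponent $(r+1)/r$, the loss proportional to $\frac12-\frac1p$, and examples like those in Section 7 go back to Brenner, Thomée and Wahlbin [6, 7].

## 2. An $L_2$ estimate with structured free terms

Let $N\ge1$. Call a scheme *$N$-regular* if $\hat a\ge0$, $\pi\ge0$, and every coefficient $\varphi$ is smooth in $x$ with
$$|D^j\varphi|\le K_jN^{(j-2)_+}\qquad(j\ge0).$$
Constants may depend on the $K_j$, but never on $N$ or $h$. For such schemes we take $h>0$, initial values in every $H^l$, and free terms that are square integrable in time in every $H^l$. Solutions are then continuous in every $H^l$.

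We write $(\cdot,\cdot)$ for the $L_2$ product and $\|X\|_Q=(\mathbb E|X|^Q)^{1/Q}$. Until the end of Section 6, $Q\ge2$. We use three standard facts.

**Gronwall's lemma** [1, Lemma 3.8]. Let $y,\Gamma\ge0$ be adapted and let $\mathfrak m$ be a continuous local martingale. If $dy\le C(y+\Gamma)dt+d\mathfrak m$ and $d\langle\mathfrak m\rangle\le Cy(y+\Gamma)dt$, then
$$\mathbb E\sup_{t\le T} y_t^{Q/2}\le C'\,\mathbb E\Big(y_0+\int_0^T\Gamma\,dt\Big)^{Q/2}.$$

**The square root.** The matrix $\sigma=\hat a^{1/2}$ is Lipschitz, with a constant controlled by $\sup|D^2\hat a|$ [9, Theorem 5.2.3]. Differentiating $\hat a=\sigma^2$ gives Oleinik's inequality [8]: for almost every $x$ and all symmetric $V$,
$$|(D_i\hat a^{\lambda\mu})V_{\lambda\mu}|\le C|\sigma V|.\tag{5}$$

**Differences.** Both $\delta_\lambda$ and $\nabla_\lambda$ are averages of the operators $T_{\theta h\lambda}\partial_\lambda$, $|\theta|\le1$. For a function $\zeta$ we have $[\zeta,T_z]=(\zeta-T_z\zeta)T_z$. Hence $[\zeta,\delta_\lambda]$ and $[[\zeta,\delta_\lambda],\delta_\mu]$ are sums of shifts multiplied by first, respectively second, difference quotients of $\zeta$. Since $\delta_\lambda$ is skew-adjoint,
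$$2(\zeta v,\delta_\lambda v)=(v,[\zeta,\delta_\lambda]v),\tag{6}$$
$$2(\zeta^{\lambda\mu}v,\delta_\lambda\delta_\mu v)+2(\zeta^{\lambda\mu}\delta_\lambda v,\delta_\mu v)=(v,[[\zeta^{\lambda\mu},\delta_\lambda],\delta_\mu]v).\tag{7}$$
For convex $\Phi$ we have
$$\Phi'(v)\nabla_\lambda v\le\nabla_\lambda\Phi(v),\qquad \Phi'(v)\delta_\lambda^2v\le\delta_\lambda^2\Phi(v).\tag{8}$$

For a multi-index $\gamma$ put $v_\gamma=N^{-|\gamma|}D^\gamma v$. For an integer $l\ge0$ put $|v|_{(l)}^2=\sum_{|\gamma|\le l}|v_\gamma|_2^2$.

**Lemma 4.** Let the scheme be $N$-regular and let
$$dv=(L^hv+f+2a^{\lambda\mu}\delta_\lambda F_\mu)\,dt+(B^hv+g+b^\mu F_\mu)\cdot dW .$$
Then, with $\Gamma=|f|_{(l)}^2+|F|_{(l)}^2+|g|_{(l)}^2+|Dg|_{(l)}^2$,
$$\mathbb E\sup_t|v_t|_{(l)}^Q\le C\,\mathbb E\Big(|v_0|_{(l)}^2+\int_0^T\Gamma\,dt\Big)^{Q/2}.$$

The point is that no extra derivative of $F$ appears on the right.

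*Proof.* Put $\mathcal D(v)=|\sigma\delta v|_2$, where $\delta v=(\delta_\lambda v)_\lambda$. Apply (7) to the second order terms, (6) and (8) to the first order terms, and move $\delta_\lambda$ across in $(b^\lambda\delta_\lambda v,\tilde g)$. This gives, for any $v,\tilde f,\tilde g$,
$$2(v,L^hv+\tilde f)+|B^hv+\tilde g|_2^2\le-2\mathcal D(v)^2+2(v,\tilde f-b^\lambda\cdot\delta_\lambda\tilde g)+C(|v|_2^2+|\tilde g|_2^2).\tag{9}$$
By (6) we also have
$$|(v,B^hv+\tilde g)|_{\ell_2}\le C|v|_2(|v|_2+|\tilde g|_2).\tag{10}$$

Let $Y^2=|v|_{(l)}^2+\Gamma$ and fix $|\gamma|\le l$. Put $V^i_\mu=\gamma_iN^{-1}\delta_\mu v_{\gamma-\mathbf e_i}$ (no summation), so that $|V^i_\mu|_2\le CY$. By Leibniz' rule, $v_\gamma$ solves the scheme with free terms
$$\tilde f=2a^{\lambda\mu}\delta_\lambda (F_\mu)_\gamma+(D_ia^{\lambda\mu})\delta_\lambda V^i_\mu+f',\qquad \tilde g=b^\mu (F_\mu)_\gamma+(D_ib^\mu)V^i_\mu+g' .$$
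Here $|f'|_2+|g'|_2+|Dg'|_2\le CY$. Indeed, a coefficient satisfies $|\varphi_{\gamma'}|\le CN^{-\min(|\gamma'|,2)}$, while each $\delta$, $\nabla$ or $D$ costs a factor $N$ and one scaled derivative. Apart from $f_\gamma$ and $g_\gamma$, every remaining term has at least two scaled derivatives on the coefficient of $\delta\delta v$ in the drift or of $\delta v$ in the noise, or at least one on any other coefficient.

The matrix $\delta_\lambda V^i_\mu$ is symmetric in $\lambda,\mu$, and the commutators of $\delta_\lambda$ with $b^\mu$ and $D_ib^\mu$ are bounded. Hence, in $L_2$,
$$\tilde f-b^\lambda\cdot\delta_\lambda\tilde g=2\hat a^{\lambda\mu}\delta_\lambda(F_\mu)_\gamma+(D_i\hat a^{\lambda\mu})\delta_\lambda V^i_\mu+O(Y).$$
After moving $\delta_\lambda$ across, the product of the first term with $v_\gamma$ is at most $CY\mathcal D(v_\gamma)+CY^2$. By (5), the second term has norm at most $C\sum_{i,\mu}\mathcal D(V^i_\mu)$.

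For $|z|\le Ch$ and any $w\in L_2$,
$$\mathcal D(T_zw)=|(T_{-z}\sigma)\delta w|_2\le\mathcal D(w)+Ch|\delta w|_2\le\mathcal D(w)+C|w|_2 .$$
Since $\delta_\mu$ is an average of shifted derivatives, it follows that
$$\mathcal D(V^i_\mu)\le C\sum_{|\gamma'|\le l}\mathcal D(v_{\gamma'})+CY.$$

By Itô's formula and (9), the drift of $|v|_{(l)}^2$ is at most
$$\sum_{|\gamma|\le l}\big(-2\mathcal D(v_\gamma)^2+CY\mathcal D(v_\gamma)\big)+CY^2\le CY^2 .$$
Now use (10) and Gronwall's lemma. ∎

## 3. Regularisation and derivatives in the mesh size

Let Assumption A hold. Until the last step of Section 6, assume also that $\mathcal N$ is a bounded random variable.

Let $S_N$ be the Fourier multiplier with symbol $\chi(\xi/N)$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ on the unit ball. Then $|S_N\varphi-\varphi|_\infty\le CN^{-m}|\varphi|_{C^m_b}$.

For $N=1,2,4,\dots$ apply $S_N$ to all coefficients. Add $K'N^{-m}I$ to $a$ and, if $r=1$, add $K'N^{-m}$ to each $\pi^\lambda$. For $K'$ large this gives an $N$-regular scheme $(L_N^h,B_N^h)$, with constants $K_j$ independent of $N$. It is central or monotone whenever the original scheme is. Its coefficients differ from the original ones by $O(N^{-m})$ uniformly, and for $b,\nu$ also in $C^1_b$.

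Let $u_N^h$ solve this scheme with data $S_N\psi,S_Nf,S_Ng$. We regard it as a function of $s=h^r$.

**Lemma 5.** There is a version of $u_N$ that is smooth in $s\in[0,1]$ with values in every $C([0,T];H^l)$. At $s=0$ it solves the regularised SPDE. For all integers $j,l\ge0$,
$$\Big\|\sup_{s,t}|\partial_s^ju_N|_{l,2}\Big\|_Q\le C_{j,l}\,N^{l+(r+1)(j+1)}\|\mathcal N\|_Q.\tag{11}$$

*Proof.* Put $z=\lambda\cdot\xi$. The symbols of $\delta_\lambda$ and $\nabla_\lambda$ are $i\sin(hz)/h$ and $(e^{ihz}-1)/h$. All derivatives of $\sin y/y$ and $(e^{iy}-1)/y$ are bounded on $\mathbb R$, and all derivatives of $\sin\sqrt y/\sqrt y$ are bounded on $[0,\infty)$. So the symbol of $\delta^{(i)}_\lambda=\partial_s^i\delta_\lambda$ is bounded by $C|\xi|^{ri+1}$. The same holds for $\nabla_\lambda^{(i)}$ when $r=1$. For $i\ge1$ these operators therefore have order at most $(r+1)i$, uniformly in $s$.

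Let $U_0=u_N$. For $j\ge1$ let $U_j$ solve the scheme differentiated formally $j$ times in $s$, with zero initial value. Omitting the index $N$, we have for $i\geq 1$
$$\partial_s^i(a^{\lambda\mu}\delta_\lambda\delta_\mu)=2a^{\lambda\mu}\delta_\lambda\delta_\mu^{(i)}+\sum_{0<i'<i}\binom i{i'}a^{\lambda\mu}\delta_\lambda^{(i')}\delta_\mu^{(i-i')},\qquad \partial_s^iB^h=b^\mu\delta_\mu^{(i)}.$$
Thus the equation for $U_j$ has the form in Lemma 4, with $g=0$ and
$$F_\mu=\sum_{i=1}^j\binom ji\delta_\mu^{(i)}U_{j-i}.$$
Every term of its $f$ is a coefficient times a multiplier of order at most $(r+1)i$ applied to some $U_{j-i}$, $i\ge1$. Hence
$$|f|_{(l)}+|F|_{(l)}\le C\sum_{i=1}^jN^{(r+1)i}|U_{j-i}|_{(l+(r+1)i)} .$$
Since $|S_Nw|_{(l)}\le C|w|_2$, Lemma 4 and induction on $j$ give, for all $l$ and $s\in(0,1]$,
$$\big\|\sup_t|U_j|_{(l)}\big\|_Q\le CN^{(r+1)j}\|\mathcal N\|_Q.\tag{12}$$

Fix $N$. By induction on $j$, the differences $U_j(s')-U_j(s)$ and $U_j(s')-U_j(s)-(s'-s)U_{j+1}(s)$ solve the scheme with parameter $s'$, zero initial value, and free terms of size $O(|s'-s|)$ and $O(|s'-s|^2)$ in every $L_Q(\Omega;L_2(0,T;H^l))$. By Lemma 4, $\partial_sU_j=U_{j+1}$ in $L_Q(\Omega;C([0,T];H^l))$.

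All these derivatives are bounded on $(0,1]$. Fubini's theorem and Sobolev's embedding in the variable $s$ give a version smooth on $[0,1]$. Letting $s\to0$ in the equation gives the SPDE. Finally, (11) follows from (12) and the inequality $\sup_s|U_j|\le\int_0^1(|U_j|+|U_{j+1}|)\,ds$. ∎

## 4. A local energy estimate

Let $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $\phi$ be the probability density proportional to $\exp(-\langle x\rangle)$, and put $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$. For $M\ge1$ define
$$[\![v]\!]_\rho=\big|\phi_\rho*|v|^2\big|_{p/2}^{1/2},\qquad \varepsilon_M(v)=|(1-S_M)v|_{2d+6,2}.$$
The first is a translation invariant norm, monotone in $|v|$, and $[\![v]\!]_\rho\le|v|_p$. Moreover,
$$[\![v]\!]_{\rho'}\le C[\![v]\!]_\rho\qquad(\rho\le\rho'),\tag{13}$$
$$[\![D^jv]\!]_\rho\le CM^j\big([\![v]\!]_\rho+\varepsilon_M(v)\big)\qquad(j\le d+6),\tag{14}$$
$$|v|_p\le C(M\rho)^\vartheta\sum_{j\le d}M^{-j}[\![D^jv]\!]_\rho\qquad(M\rho\ge1).\tag{15}$$

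Inequality (13) follows from $\phi_{\rho'}\le C\phi_{\rho'}*\phi_\rho$.

For (14), the kernel of $D^jS_M$ has $L_1$ norm $CM^j$, and the embedding $H^d\subset L_p$ handles $(1-S_M)v$. The same proof gives (14) for the norms $|\cdot|_2$ and $|\cdot|_p$.

For (15), partition $\mathbb R^d$ into cubes $I$ of side $\rho$. Sobolev's inequality at scale $1/M$ gives
$$|v|_{L_p(I)}\le CM^\vartheta\sum_{j\le d}M^{-j}|D^jv|_{L_2(I)}.$$
On $I$ we have $\phi_\rho*|w|^2\ge C^{-1}\rho^{-d}|w|^2_{L_2(I)}$. Hence $(\sum_I|w|^p_{L_2(I)})^{1/p}\le C\rho^\vartheta[\![w]\!]_\rho$, and (15) follows.

**Lemma 6.** Let the scheme be $N$-regular. Let $M\ge N$, $0<h\le1/M$ and $\rho=\max\{M^{-1},h^2M^2\}$. If $dv=(L^hv+f)dt+(B^hv+g)\cdot dW$, then
$$\mathbb E\sup_t[\![v_t]\!]_\rho^Q\le C\,\mathbb E\Big([\![v_0]\!]_\rho^2+\int_0^T\Gamma\,dt\Big)^{Q/2},\tag{16}$$
where $\Gamma=[\![f]\!]_\rho^2+[\![g]\!]_\rho^2+[\![Dg]\!]_\rho^2+\varepsilon_M(v)^2$.

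*Proof.* For $p=2$ this follows from Lemma 4, so let $q=p/2>1$. Note that $h\le M^{-1}\le\rho\le1$.

For $x\in\mathbb R^d$ put $\eta(y)=\phi_\rho(x-y)$. Scalar products and commutators are taken in the variable $y$. Coefficients and derivatives outside a scalar product refer to $x$. Define
$$e(x)=(\eta,v^2),\qquad \bar e=\phi_{2\rho}*\Big(\sum_{j\le6}M^{-2j}|D^jv|^2+|f|^2+|g|^2+|Dg|^2\Big).$$
Then $e\le C\bar e$ and $|De|\le Ce/\rho$. By Itô's formula, $de=\mathcal A\,dt+\mathcal B\cdot dW$ with
$$\mathcal A=2(\eta v,L^hv+f)+(\eta,|B^hv+g|^2),\qquad\mathcal B=2(\eta v,B^hv+g).$$
We derive a degenerate parabolic inequality for $e$ and then estimate $e$ in $L_q$.

*Step 1: the truncation error.* Let $\tilde\eta$ denote any function $\langle(x-y)/\rho\rangle^C\eta$. Both $\tilde\eta$ and $\tilde\eta^2/\eta$ are bounded by $C\phi_{2\rho}(x-y)$. For $n=0,1,2$, let $\mathcal W_n$ be the class of scalar or $\ell_2$-valued functions $\zeta(y)$ with
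$$|D^j\zeta|\le C_j\,\rho^{-\min(j,n)}M^{(j-n)_+}\tilde\eta\qquad(j\ge0).$$
These classes have the following properties.

- $\mathcal W_2\subset\mathcal W_1\subset\mathcal W_0$.
- $M^{-1}D$ and shifts of size $O(h)$ preserve each class.
- $\rho D$ maps $\mathcal W_n$ into $\mathcal W_{n-1}$ for $n\ge1$.
- If $\varphi$ is $1$, a coefficient, or a product of two coefficients, then $\varphi\eta$ and $\rho^{-1}(\varphi-\varphi(x))\eta$ belong to $\mathcal W_2$.

By Taylor's formula,
$$E_\lambda:=\delta_\lambda-\partial_\lambda=\frac{h^2}4\int_{-1}^1(1-|\theta|)^2\,T_{\theta h\lambda}\partial_\lambda^3\,d\theta .$$
For $z=\theta h\lambda$ we have $h^2[\zeta,T_z\partial_\lambda^3]=\sum_{i=0}^3\zeta_iT_z(\partial_\lambda/M)^i$, where
$$\zeta_3=h^2M^3(\zeta-T_z\zeta),\qquad \zeta_i=-\binom3i\frac{h^2M^2}\rho\,T_z(\partial_\lambda/M)^{2-i}(\rho\,\partial_\lambda\zeta)\quad(i\le2).$$
Since $h^2M^2\le\rho$ and $hM\le1$, each $\zeta_i$ lies in $\mathcal W_{n-1}$ if $\zeta\in\mathcal W_n$. The operators $T_z(\partial_\lambda/M)^i$ commute with $E_\mu$, so the formula can be applied twice. The Cauchy–Schwarz inequality now gives
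$$\begin{aligned}&|(v,[\zeta,E_\lambda]v)|\le C\sqrt{e\bar e},\qquad |(g,[\zeta,E_\lambda]v)|\le C\bar e&&(\zeta\in\mathcal W_1),\\ &|(v,[[\zeta,E_\lambda],E_\mu]v)|\le C\bar e&&(\zeta\in\mathcal W_2).\end{aligned}\tag{17}$$

*Step 2: first order terms.* Put
$$Z^i(x)=\big((y-x)^i\eta,v^2\big),\qquad P_\mu(x)=(v,[\eta,E_\mu]v).$$
Then $|DZ|+|P|\le C\sqrt{e\bar e}$. By (6),
$$2(\zeta v,\delta_\mu v)=-(\partial_\mu\zeta,v^2)+(v,[\zeta,E_\mu]v).\tag{18}$$
Take $\zeta=\varphi\eta$ with $\varphi$ as in Step 1, and expand $\varphi(y)$ to first order about $x$. The $y$-derivatives of order $j\le2$ of the Taylor remainder are $O(|y-x|^{2-j})$. Using (17) for $\rho^{-1}(\varphi-\varphi(x))\eta$, we obtain
$$2(\varphi\eta v,\delta_\mu v)=\varphi\,\partial_\mu e+(D_i\varphi)\partial_\mu Z^i+\varphi P_\mu+O(\rho\sqrt{e\bar e}).\tag{19}$$
In particular this equals $\varphi\,\partial_\mu e+O(\bar e)$. It also follows that
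$$\mathcal B=b^\mu\partial_\mu e+G+O(\rho\sqrt{e\bar e}),\tag{20}$$
where
$$G=(D_ib^\mu)\partial_\mu Z^i+b^\mu P_\mu+2\nu e+2(\eta v,g),\qquad |G|\le C\sqrt{e\bar e}.$$

*Step 3: the drift.* Put $\mathcal H=(\eta,|\sigma\delta v|^2)$ and $\zeta^{\lambda\mu}=a^{\lambda\mu}\eta$. By (7), the second order part of $\mathcal A$ is
$$(\partial_\lambda\partial_\mu\zeta^{\lambda\mu},v^2)-2(v,[\partial_\lambda\zeta^{\lambda\mu},E_\mu]v)+(v,[[\zeta^{\lambda\mu},E_\lambda],E_\mu]v)-2\mathcal H .$$
Use the Taylor expansion in the first term. In the second, note that $\partial_\lambda((a-a(x))\eta)\in\mathcal W_1$. By (17) the whole expression equals
$$a^{\lambda\mu}\partial_\lambda\partial_\mu e+(D_ia^{\lambda\mu})\partial_\lambda\partial_\mu Z^i+2a^{\lambda\mu}\partial_\lambda P_\mu-2\mathcal H+O(\bar e).$$

By (19), the terms containing $v\,\delta_\lambda v$ contribute $(\beta^\lambda+b^\lambda\cdot\nu)\partial_\lambda e+O(\bar e)$.

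By (17), the cross term with $g$ is
$$2(g,\eta b^\lambda\delta_\lambda v)=2(g,[\eta b^\lambda,\delta_\lambda]v)-2(\delta_\lambda g,\eta b^\lambda v)=2b^\lambda\cdot\partial_\lambda(\eta v,g)+O(\bar e).$$

The function $(\pi^\lambda-\pi^\lambda(x))\eta$ has gradient $O(\tilde\eta)$, so by (8)
$$2(\eta v,\pi^\lambda\nabla_\lambda v)\le(\pi^\lambda\eta,\nabla_\lambda(v^2))=\pi^\lambda\nabla_\lambda e+O(\bar e).$$

All other terms of $\mathcal A$ are $O(\bar e)$. On the other hand,
$$b^\lambda\cdot\partial_\lambda G=(b^\lambda\cdot D_ib^\mu)\partial_\lambda\partial_\mu Z^i+(b^\lambda\cdot b^\mu)\partial_\lambda P_\mu+2(b^\lambda\cdot\nu)\partial_\lambda e+2b^\lambda\cdot\partial_\lambda(\eta v,g)+O(\bar e).$$
Combining these formulas gives
$$\mathcal A\le a^{\lambda\mu}\partial_\lambda\partial_\mu e+b^\lambda\cdot\partial_\lambda G+2\hat a^{\lambda\mu}\partial_\lambda P_\mu+(\beta^\lambda-b^\lambda\cdot\nu)\partial_\lambda e+\pi^\lambda\nabla_\lambda e+\mathcal J+C\bar e,\tag{21}$$
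where $\mathcal J=(D_i\hat a^{\lambda\mu})\partial_\lambda\partial_\mu Z^i-2\mathcal H$.

*Step 4: $\mathcal J\le C\bar e$ almost everywhere.* Fix $i,\mu$. We have $\partial_\mu Z^i=(\zeta,v^2)$, where $\zeta\in\mathcal W_2$ depends only on $x-y$. By (17) and (18),
$$\partial_\lambda\partial_\mu Z^i=2(\zeta v,\delta_\lambda v)+O(\bar e).$$
Multiply by $\sigma^{\lambda'\lambda}(x)$ and sum over $\lambda$. The Lipschitz function $(\sigma(x)-\sigma)\zeta$ has gradient $O(\tilde\eta)$. So by (6), replacing $\sigma(x)$ by $\sigma(y)$ costs $O(\bar e)$, and
$$|\sigma^{\lambda'\lambda}\partial_\lambda\partial_\mu Z^i|\le2|(\zeta v,\sigma^{\lambda'\lambda}\delta_\lambda v)|+C\bar e\le C\sqrt{\bar e\,\mathcal H}+C\bar e .$$
By (5), $\mathcal J\le C\sqrt{\bar e\,\mathcal H}-2\mathcal H+C\bar e\le C\bar e$.

*Step 5: the $L_q$ estimate.* The functional $v\mapsto\int e^q\,dx$ is $C^2$ on $L_2$. Indeed, it is the $p$-th power of the norm of $L_p(\mathbb R^d;L_2)$, composed with a bounded linear map. Itô's formula gives
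$$\frac1q\,d\!\int e^q=\int\Big(e^{q-1}\mathcal A+\frac{q-1}2e^{q-2}|\mathcal B|^2\Big)dx\,dt+\int e^{q-1}\mathcal B\,dx\cdot dW .$$
Here $e>0$ everywhere unless $v=0$, in which case all terms vanish.

For Lipschitz $\varphi$, integration by parts gives $\int e^{q-1}\varphi\,\partial_\lambda e=O(\int e^q)$. By (8), $\int e^{q-1}\pi^\lambda\nabla_\lambda e\le C\int e^q$. By (20) and $|De|\le Ce/\rho$,
$$\tfrac12|\mathcal B|^2\le\tfrac12|b^\lambda\partial_\lambda e|^2+(\partial_\lambda e)\,b^\lambda\cdot G+Ce\bar e .$$
Insert (21) and integrate its first three terms by parts. The terms containing $(\partial_\lambda e)\,b^\lambda\cdot G$ cancel, so the drift is at most
$$-(q-1)\int e^{q-2}\hat a^{\lambda\mu}\,\partial_\lambda e\,(\partial_\mu e+2P_\mu)+C\int e^{q-1}\bar e .$$
Since $\hat a\ge0$, the first term is at most $(q-1)\int e^{q-2}\hat a^{\lambda\mu}P_\lambda P_\mu\le C\int e^{q-1}\bar e$. Also, by (20), $|\int e^{q-1}\mathcal B|\le C\int e^{q-1/2}\bar e^{1/2}$.

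Put $X=|e|_q=[\![v]\!]_\rho^2$. By (13) and (14), $|\bar e|_q\le C(X+\Gamma)$. Hölder's inequality gives
$$dX^q\le CX^{q-1}(X+\Gamma)dt+d\mathfrak m,\qquad d\langle\mathfrak m\rangle\le CX^{2q-1}(X+\Gamma)dt.$$
The function $z\mapsto(\epsilon+z)^{1/q}$ is concave, so $(\epsilon+X^q)^{1/q}$ satisfies the hypotheses of Gronwall's lemma, uniformly in $\epsilon>0$. Letting $\epsilon\to0$ proves (16). ∎

**Remark 7.** Estimate (16) holds for all $h\in(0,1]$ with $|\cdot|_2$ in place of $[\![\cdot]\!]_\rho$, by Lemma 4. For monotone schemes it also holds for all $h$ with $|\cdot|_p$. Indeed, by (8),
$$p\int|v|^{p-2}v\,(L^h-c)v\le\int(L^h-c)|v|^p\le C|v|_p^p .$$
Since $B^h=\nu$, Itô's formula for $|v|_p^p$ gives the last display of Step 5 with $X=|v|_p^2$.

## 5. The dyadic increments

Put $v_1=u_1$ and $v_N=u_N-u_{N/2}$ for $N\ge2$. Let
$$\omega_N(h)=\min\{N,\,1+h^2N^3\}^\vartheta ,$$
and put $\omega_N=1$ instead if the scheme is monotone.

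**Proposition 8.** For every $\epsilon>0$, uniformly in $N$ and $h\in(0,1]$,
$$\big\|\sup_t|v_N^h|_p\big\|_Q\le CN^{-m+\epsilon}\omega_N(h)\,\|\mathcal N\|_Q .$$

*Proof.* Normalise $\|\mathcal N\|_Q=1$. Take $\epsilon$ so small that $2(1+\epsilon)<m$, and put
$$M_N=N^{1+\epsilon},\qquad\rho_N=\max\{M_N^{-1},h^2M_N^2\}.$$
We have $\varepsilon_M(v)\le CM^{-A}|v|_{A+2d+6,2}$ for every $A$. So (11) with $A$ large gives
$$\big\|\sup_t\varepsilon_{M_N}(v_N)\big\|_Q\le CN^{-m}.\tag{22}$$

The process $v_N$ solves the $N$-th scheme with initial value $(S_N-S_{N/2})\psi$ and free terms
$$f_N=(S_N-S_{N/2})f+(L_N^h-L_{N/2}^h)u_{N/2},\qquad g_N=(S_N-S_{N/2})g+(B_N^h-B_{N/2}^h)u_{N/2}.$$
For $N=1$ we use the convention $S_{1/2}=0$, $u_{1/2}=0$. The initial value has $L_p$ norm at most $CN^{-m}|\psi|_{m,p}$, and for every $\rho$
$$[\![f_N]\!]_\rho+[\![g_N]\!]_\rho+[\![Dg_N]\!]_\rho\le CN^{-m}\Big(|f|_{m,p}+|g|_{m+1,p}+\sum_{N'<N}\sum_{j\le2}[\![D^jv_{N'}]\!]_\rho\Big).$$

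Consider those $N$ with $hM_N\le1$. For $N'<N$ and $j\le2$ we claim that
$$[\![D^jv_{N'}]\!]_{\rho_N}\le CM_{N'}^2\big([\![v_{N'}]\!]_{\rho_{N'}}+\varepsilon_{M_{N'}}(v_{N'})\big).$$
If $\rho_{N'}=h^2M_{N'}^2$, then $\rho_{N'}\le\rho_N$, and (13) and (14) apply. Otherwise $\rho_{N'}M_{N'}=1$. In that case bound the left side by the $L_p$ norm and use (15) and (14).

Put $A_N=\|\sup_t([\![v_N]\!]_{\rho_N}+\varepsilon_{M_N}(v_N))\|_Q$. Lemma 6 and (22) give
$$A_N\le CN^{-m}\Big(1+\sum_{N'<N}M_{N'}^2A_{N'}\Big).$$
Since $\sum_NM_N^2N^{-m}<\infty$, the discrete Gronwall inequality shows that the bracket is bounded. Hence $A_N\le CN^{-m}$. By (14) and (15),
$$\big\|\sup_t|v_N|_p\big\|_Q\le CN^{-m}(1+h^2M_N^3)^\vartheta\qquad\text{if }hM_N\le1.\tag{23}$$

By Remark 7 the same induction works for all $h$ in the $L_2$ norm, and gives $\|\sup_t|v_N|_2\|_Q\le CN^{-m}$. For monotone schemes it also works in $L_p$, which settles that case.

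In general, Bernstein's inequality gives $|v|_p\le CM^\vartheta|v|_2+C\varepsilon_M(v)$. Therefore
$$\big\|\sup_t|v_N|_p\big\|_Q\le CN^{-m}M_N^\vartheta\qquad\text{for all }h.\tag{24}$$
If $hM_N>1$, then $M_N\le h^2M_N^3$. So (23) and (24) give the bound $CN^{-m+3\epsilon\vartheta}\omega_N(h)$ for all $h$. As $\epsilon$ is arbitrarily small, this proves the proposition. ∎

## 6. Proof of Theorem 1 and Corollary 2

Let $\mathcal X_l=C([0,T];H^l_p)$. For random variables $X_N\ge0$ and numbers $x_N$, write $X_N\lessapprox x_N$ if, for every $\epsilon>0$ and all sufficiently large $Q$,
$$\|X_N\|_Q\le C_{\epsilon,Q}N^\epsilon x_N\|\mathcal N\|_Q\qquad\text{for all }N.$$

*Step 1: uniformity in $h$.* We claim that for every $l\ge0$
$$\sup_{0\le h\le1}\ \omega_N(h)^{-1}|v_N^h|_{\mathcal X_l}\lessapprox N^{l-m}.\tag{25}$$

First let $l=0$. Put $J=\lceil m\rceil+d+6$ and consider the $N^J$ points $s=iN^{-J}\in(0,1]$. Taking the maximum over these points in Proposition 8 costs a factor $N^{J/Q}$, which is at most $N^\epsilon$ for large $Q$. Over a distance $N^{-J}$ in $s$, the weight $\omega_N$ changes by a bounded factor, and $v_N$ changes by at most $N^{-J}\sup_s|\partial_sv_N|_{\mathcal X_0}$. By (11) and $H^d\subset L_p$, the latter is $\lessapprox N^{-m}$. This proves (25) for $l=0$.

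For general $l$, use
$$|v|_{l,p}\le CM^l|v|_p+CM^{-A}|v|_{\lceil l\rceil+d+A,2}$$
with $M=N^{1+\epsilon}$ and $A$ large, together with (11).

*Step 2: derivatives in $s$.* Put $s_N=N^{-(r+1)}$. If $s\le s_N$, then $h\le N^{-\kappa}\le N^{-3/2}$, so $\omega_N(h)\le C$.

For a smooth Banach space valued function $F$ on $[0,s_N]$ and $0<\tau\le s_N$, Taylor's formula on intervals of length $\tau$ gives
$$\sup|F^{(j)}|\le C\big(\tau^{-j}\sup|F|+\tau^A\sup|F^{(j+A)}|\big).$$
Apply this to $v_N$ in $\mathcal X_l$, with $\tau=s_NN^{-\epsilon}$. By (11), the last term has $L_Q$ norm at most $C_AN^{C_0-\epsilon A}\|\mathcal N\|_Q$, where $C_0$ does not depend on $A$. Taking $A$ large and using (25), we get
$$\sup_{s\le s_N}s_N^j\,|\partial_s^jv_N|_{\mathcal X_l}\lessapprox N^{l-m}.\tag{26}$$

*Step 3: summation.* By (25) and the hypothesis on $m$, the series $\sum_Nv_N^h$ converges in $\mathcal X_l$, almost surely uniformly in $h$. Estimate (25) also applies with $p=2$ and $l=2$. Since $m>2$, the series converges in $C([0,T];H^2)$ too. We may therefore pass to the limit in the equation for $u_N^h$. By uniqueness, $u^h=\sum_Nv_N^h$ for each $h\in[0,1]$.

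Let $n=\lceil\alpha/r\rceil$. Let $\xi_N$ be the sum of the left sides of (25) and of (26) for $j\le n$, so that $\xi_N\lessapprox N^{l-m}$. For $j<n$ define
$$u^{(j)}=\frac1{j!}\sum_N\partial_s^jv_N\big|_{s=0},\qquad R_N^h=h^{-\alpha}\Big(v_N^h-\sum_{j<n}\frac{s^j}{j!}\partial_s^jv_N\big|_{s=0}\Big).$$
The first series converges in $\mathcal X_l$, because $(r+1)j<\kappa\alpha<m-l$. Note that
$$h^{-\alpha}(s/s_N)^{\alpha/r}=N^{\kappa\alpha}.$$

If $s\le s_N$, Taylor's formula gives
$$|R_N^h|_{\mathcal X_l}\le\xi_Nh^{-\alpha}(s/s_N)^n\le\xi_NN^{\kappa\alpha}.$$

If $s>s_N$, that is, $h>N^{-\kappa}$, we estimate each term separately:
$$|R_N^h|_{\mathcal X_l}\le\xi_N\big(h^{-\alpha}\omega_N(h)+nN^{\kappa\alpha}\big).$$
The function $h^{-\alpha}\omega_N(h)$ is comparable to a power of $h$ on each interval between consecutive points of $N^{-\kappa},\ N^{-3/2},\ N^{-1},\ 1$. At these points it is at most a constant times $N^{\kappa\alpha}$, $N^{3\alpha/2}$, $N^{\alpha+\vartheta}$ and $N^\vartheta$ respectively. Hence
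$$\sup_h|R_N^h|_{\mathcal X_l}\lessapprox N^{l-m+\max\{\kappa\alpha,\alpha+\vartheta\}} .$$
For monotone schemes the exponent is $l-m+\kappa\alpha$. In both cases it is negative. Summing over dyadic $N$ proves (3) for bounded $\mathcal N$ and all large $Q$.

*Step 4: general data and all moments.* Define $\mathcal N_t$ like $\mathcal N$, with $t$ in place of $T$. For $z>0$ let $\tau_z=\inf\{t:\mathcal N_t\ge z\}$. Replace the data by $\psi\mathbf 1_{\tau_z>0}$, $f\mathbf 1_{t\le\tau_z}$ and $g\mathbf 1_{t\le\tau_z}$. The new data have norm at most $\mathcal N\wedge z$.

For each $h$, the new solution agrees with $u^h$ almost surely on $\{\mathcal N<z\}$. By continuity in $h$ and uniqueness of expansion coefficients, the expansions for different $z$ are consistent. They define $u^{(j)}$ and $R^h$ almost everywhere on $\Omega$.

Let $X=\sup_h|R^h|_{\mathcal X_l}$. Given $Q>0$, choose a large $Q'>Q$. Then
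$$P(X>z)\le P(\mathcal N\ge z)+Cz^{-Q'}\mathbb E(\mathcal N\wedge z)^{Q'} .$$
Multiplying by $z^{Q-1}$ and integrating over $z>0$ gives $\mathbb EX^Q\le C\mathbb E\mathcal N^Q$. This proves Theorem 1. ∎

*Proof of Corollary 2.* Choose $l>d/p$ so close to $d/p$ that Theorem 1 applies with $\alpha=k+1$. Sobolev's embedding on the unit cubes $I$ of a partition gives $\sum_I\sup_I|v|^p\le C|v|_{l,p}^p$. Each cube contains $O(h^{-d})$ points of $h\mathbb G$, so (a) follows. For (b), insert (3) into the linear combination. ∎

Testing (1) against approximate delta functions shows that the continuous field $u^h$ satisfies (1) at every grid point. So its restriction to $h\mathbb G$ is the solution of the scheme on the grid, as in [1, Proposition 4.2].

## 7. Proof of Theorem 3

Let $n=\lceil\alpha\rceil$ and, for small $h$, put
$$\Theta^h\psi=\sum_{j=0}^n(-1)^j\binom nj\,u_1^{(j+1)h}(0).$$
This combination annihilates polynomials in $h$ of degree less than $n$. So the hypothesis gives $\Theta^h\psi=O(h^\alpha)$ for every $\psi$. The functionals $\Theta^h$ are bounded, locally uniformly in $h>0$. By the Banach–Steinhaus theorem,
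$$|\Theta^h\psi|\le Ch^\alpha(|\psi|_{m,2}+|\psi|_{m,p}).\tag{27}$$
This extends to complex $\psi$.

We have $u_1^h(0)=(2\pi)^{-d}\int\Phi_h\hat\psi\,d\xi$, where $|\Phi_h|\le1$ and
$$\Phi_h(\xi)=\exp\sum_{\iota=1}^d\frac{e^{ih\xi_\iota}-1}h\ \text{ for (U)},\qquad \Phi_h(\xi)=\exp\sum_{\iota=1}^d\frac{i\sin h\xi_\iota}h\ \text{ for (C)}.$$

*Proof of (i).* Let $N=h^{-1/\kappa}$ and $\mathbf 1=(1,\dots,1)$. As $h\to0$, the bounded functions
$$\theta_h(\zeta)=e^{-iN\mathbf 1\cdot\zeta}\sum_{j=0}^n(-1)^j\binom nj\Phi_{(j+1)h}(N\zeta)$$
converge pointwise to
$$\theta(\zeta)=\sum_{j=0}^n(-1)^j\binom nj\exp\big(-(j+1)^r\Psi(\zeta)\big).$$
Here $\Psi=\frac12|\zeta|^2$ for (U) and $\Psi=\frac i6\sum_\iota\zeta_\iota^3$ for (C). Distinct exponentials are linearly independent, so $\theta\not\equiv0$.

Choose $\hat\varphi\in C_c^\infty$ with $\int\theta\hat\varphi\ne0$, and put $\psi(x)=\varphi(N(x-\mathbf 1))$. Then $\Theta^h\psi=(2\pi)^{-d}\int\theta_h\hat\varphi$ has a nonzero limit. The right side of (27) is $O(N^{m-d/p-\kappa\alpha})$. Hence $m\ge\kappa\alpha+d/p$.

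Now suppose that $p=2$, that $\alpha/r$ is an integer, and that $m=\kappa\alpha+d/2$. Computing the norm of $\Theta^h$ on $H^m$ by Plancherel's theorem turns (27) into
$$\int|\theta_h(\zeta)|^2(N^{-2}+|\zeta|^2)^{-m}d\zeta\le C .$$
By Fatou's lemma, $\int|\theta|^2|\zeta|^{-2m}d\zeta<\infty$.

Here $n=\alpha$, and the $n$-th difference of a monomial of degree $n$ is nonzero. Expanding the exponentials therefore gives $\theta=c_0\Psi^{\alpha/r}(1+O(|\Psi|))$ near $0$, with $c_0\ne0$. The function $|\Psi|^{2\alpha/r}|\zeta|^{-2m}$ is not identically zero and is homogeneous of degree $-d$. So the integral diverges, a contradiction.

*Proof of (ii).* Take a nonzero $\chi_0\ge0$ in $C_c^\infty((1,2))$ and put
$$\hat\psi(\xi)=h^d\,\overline{\Phi_h(\xi)}\prod_\iota\chi_0(h\xi_\iota).$$
Then $|\psi|_2\le Ch^{d/2}$. Moreover,
$$\psi(x)=\prod_\iota\frac1{2\pi}\int\chi_0(z)\,e^{i(x_\iota z-\sin z)/h}\,dz .$$
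The second derivative of the phase is bounded away from zero on $(1,2)$. Van der Corput's lemma gives $|\psi|_\infty\le Ch^{d/2}$, and so $|\psi|_p\le Ch^{d/2}$. The frequencies of $\psi$ are $O(1/h)$, so the right side of (27) is $O(h^{\alpha+d/2-m})$.

The term $j=0$ of $\Theta^h\psi$ is the positive constant $(\frac1{2\pi}\int\chi_0)^d$. Every other term is a constant times the $d$-th power of
$$\int\chi_0(z)\exp\Big(\frac ih\Big(\frac{\sin((j+1)z)}{j+1}-\sin z\Big)\Big)dz .$$
This integral tends to zero, because the phase has finitely many critical points on $[1,2]$. So $\Theta^h\psi$ has a positive limit, and $m\ge\alpha+d/2$. ∎
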